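# The embedding conjecture and Ado's problem for Hom-Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellström, Makhlouf and Silvestrov conjectured that every Hom-Lie algebra embeds in its enveloping Hom-associative algebra. We disprove this. For generic $q$, the enveloping algebras of the $q$-Witt algebra and of Jackson's $\mathfrak{sl}_2$ are zero. We determine which perfect centerless Hom-Lie algebras with surjective twisting map embed, and which polynomial conditions on a multiplicative twisting map guarantee an embedding. We prove Ado's theorem for all finite-dimensional regular Hom-Lie algebras over any field, which settles a problem of Makhlouf and Zusmanovich. Free multiplicative Hom-Lie algebras do embed, and we give a basis for them. Finally, embeddability is not finitely axiomatizable, and an embeddable finite-dimensional algebra need not have a finite-dimensional envelope.

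## 1. Introduction

Let $k$ be a field. A *Hom-algebra* is a $k$-algebra, not assumed associative or unital, with a linear self-map $\alpha$. Morphisms commute with $\alpha$, and subalgebras are $\alpha$-stable. A Hom-algebra is *Hom-associative* if
$$\alpha(a)(bc)=(ab)\alpha(c).$$
It is *Hom-Lie* if its product is alternating and
$$[\alpha a,[b,c]]+[\alpha b,[c,a]]+[\alpha c,[a,b]]=0 .$$
It is *multiplicative* if $\alpha$ preserves the product, and *regular* if in addition $\alpha$ is bijective.

The commutator makes a Hom-associative algebra $A$ into a Hom-Lie algebra $A^-$ [MS]. If $L$ is a subalgebra of $A^-$, we call $A$ an *envelope* of $L$ and say that $L$ is *special*. Envelopes are not assumed multiplicative.

Yau [Y1] constructed a universal morphism $j:L\to U_{\rm Hom}(L)^-$, whose image generates $U_{\rm Hom}(L)$. Thus $L$ is special exactly when $j$ is injective.

### The problems and previous results

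**The embedding conjecture.** Hellström, Makhlouf and Silvestrov [HMS, §2.3] conjectured that $j$ is always injective. This is the basic requirement for a Poincaré–Birkhoff–Witt (PBW) theorem. The question is repeated in [MZ].

Guo, Zhang and Zheng [GZZ] proved the conjecture for multiplicative algebras with $\alpha^2=\mathrm{id}$ in characteristic not 2. The most general PBW theorem I know is for regular algebras, given in characteristic zero by Jiang, Kang and Lü [JKL]. They credit the triangularizable case to Bai, Chen and Zhang.

**Ado's problem.** Makhlouf and Zusmanovich [MZ] proved that a finite-dimensional *nilpotent* regular Hom-Lie algebra over an algebraically closed field of characteristic zero has a finite-dimensional regular envelope. They posed the problem of removing nilpotency, multiplicativity, invertibility of $\alpha$, or the restrictions on the field.

### New results

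The founding examples of the theory [HLS, HMS] are not multiplicative for generic $q$. The $q$-Witt algebra has basis $d_n$ ($n\in\mathbb Z$), with
$$[d_m,d_n]=\frac{q^n-q^m}{1-q}\,d_{m+n},\qquad \alpha d_n=(1+q^n)d_n .$$
Jackson's $\mathfrak{sl}_2$, in characteristic not 2, has basis $e,f,h$, with
$$[h,e]=2e,\quad [h,f]=-2qf,\quad [e,f]=\tfrac{1+q}2h,\qquad \alpha e=qe,\quad \alpha h=qh,\quad \alpha f=q^2f .$$

**Theorem A.** *Every special Hom-Lie algebra satisfies*
$$[\alpha[a,b],[\alpha c,\alpha d]]=[[\alpha a,\alpha b],\alpha[c,d]].\tag{S}$$
*We have $U_{\rm Hom}(L)=0$ for Jackson's $\mathfrak{sl}_2$ when $q\ne0,\pm1$, and for the $q$-Witt algebra when $q$ is neither zero nor a root of unity. Over any field, no nonzero free Hom-Lie algebra is special.*

For a large class of algebras there is a converse. The *centroid* of a Lie algebra consists of the linear maps commuting with every $\operatorname{ad}x$.

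**Theorem B.** *Assume $\operatorname{char}k\ne2$. Let $L$ be a Hom-Lie algebra with $[L,L]=L$, zero center and surjective $\alpha$. The following are equivalent.*

1. *$L$ is special.*
2. *$\alpha$ is bijective and (S) holds.*
3. *There is a Lie bracket $\{\,,\}$ on $L$ with $[x,y]=\alpha\{x,y\}$ and $\alpha=\gamma\varphi$, where $\varphi$ is an automorphism of this Lie algebra and $\gamma$ is an invertible element of its centroid.*

*If these hold and $L$ is finite-dimensional, then $L$ has an envelope of dimension at most $(\dim L)^2$.*

The remaining results concern multiplicative algebras, for which (S) is automatic.

**Theorem C.** *Let $k$ be any field.*

*(a) Every finite-dimensional regular Hom-Lie algebra has a finite-dimensional regular envelope.*

*(b) For a nonconstant monic $p\in k[t]$, the following are equivalent.*

1. *Every multiplicative Hom-Lie algebra with $p(\alpha)=0$ is special.*
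2. *Every finite-dimensional such algebra has a finite-dimensional multiplicative envelope.*
3. *$p(0)\ne0$ or $p=t$.*

By [MZ, Theorem 1], having a finite-dimensional regular envelope is equivalent to having a faithful finite-dimensional multiplicative nondegenerate representation. A subalgebra of a finite-dimensional regular algebra is regular. So this form of Ado's theorem holds for a finite-dimensional $L$ **if and only if $L$ is regular**.

The conjecture thus fails for multiplicative algebras too, but no identity detects this failure.

**Theorem D.** *Over any field, every free multiplicative Hom-Lie algebra embeds in a regular Hom-Lie algebra, and has the explicit basis given in Section 5. In particular it is special and its twisting map is injective. Every identity of regular Hom-Lie algebras therefore holds in all multiplicative ones.*

No finite list of more general first-order conditions repairs the conjecture either. We use the language of $k$-vector spaces with a bracket and $\alpha$.

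**Theorem E.** *(a) Over any field, every first-order sentence true in all special multiplicative Hom-Lie algebras is true in some finite-dimensional non-special multiplicative one. Hence speciality is not finitely axiomatizable.*

*(b) In characteristic zero there is a nilpotent multiplicative Hom-Lie algebra of dimension 24 that has a multiplicative envelope but no finite-dimensional envelope.*

### Method

Caenepeel and Goyvaerts [CG] identified regular Hom-algebras with ordinary algebras in a monoidal category with associator
$$(a\otimes b)\otimes c\mapsto\alpha a\otimes(b\otimes\alpha^{-1}c).$$
They showed that a monoidal isomorphism untwists this associator.

We apply both parts of this idea beyond the regular case. The pentagon for their associator can be traversed without using $\alpha^{-1}$ or multiplicativity, and this gives (S). Their untwisting shifts each leaf of a bracketing by its depth. Controlling these shifts gives Theorem D. For Theorem E, the pentagon lets us untwist part of the adjoint action inside an arbitrary envelope.

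## 2. Twisting and the pentagon

Let $\varphi$ be an endomorphism of an associative or Lie algebra $B$. Its *twist* $B^\varphi$ has product $\varphi(ab)$ and twisting map $\varphi$ [Y2]. Each term of the Hom-identity is $\varphi^2$ applied to the corresponding classical term. Hence $B^\varphi$ is a multiplicative Hom-associative or Hom-Lie algebra.

Conversely, a regular Hom-Lie algebra is the twist by $\alpha$ of the Lie algebra with bracket $\alpha^{-1}[x,y]$. The classical PBW theorem gives
$$\mathfrak g^\varphi\subset (U(\mathfrak g)^\varphi)^-.\tag{1}$$
So every twist of a Lie algebra has a multiplicative envelope. These facts are known.

**Lemma 1 (pentagon).** *Every Hom-associative algebra satisfies*
$$\alpha(ab)\,(\alpha c\cdot\alpha d)=(\alpha a\cdot\alpha b)\,\alpha(cd).\tag{P}$$

*Proof.* Apply Hom-associativity five times:
$$\begin{aligned}
\alpha(ab)(\alpha c\cdot\alpha d)&=((ab)\cdot\alpha c)\cdot\alpha^2d=(\alpha a\cdot(bc))\cdot\alpha^2d\\
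&=\alpha^2a\cdot((bc)\cdot\alpha d)=\alpha^2a\cdot(\alpha b\cdot(cd))=(\alpha a\cdot\alpha b)\,\alpha(cd).\qquad\square
\end{aligned}$$

Overlaps of the Hom-associative law are studied in [HMS], and I claim no novelty for (P) itself.

Write $\lambda_a,\rho_a$ for left and right multiplication by $a$. Hom-associativity can be written in three ways:
$$\lambda_{\alpha a}\lambda_b=\lambda_{ab}\,\alpha,\qquad \rho_{\alpha a}\rho_b=\rho_{ba}\,\alpha,\qquad \lambda_{\alpha a}\rho_b=\rho_{\alpha b}\lambda_a .\tag{2}$$

**Lemma 2.** *In a special Hom-Lie algebra, $\alpha n=0$ implies $[\alpha^2a,[\alpha b,[c,n]]]=0$ for all $a,b,c$.*

*Proof.* In an envelope, expand the bracket into eight terms $\pm X_{\alpha^2a}Y_{\alpha b}Z_c\,n$, with $X,Y,Z\in\{\lambda,\rho\}$. The third relation in (2) interchanges adjacent operators of different types and preserves the pattern $2,1,0$ of exponents of $\alpha$.

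Two of the three operators have the same type, so we can move them into the last two positions. Their product kills $n$, by one of the first two relations. $\square$

## 3. Proofs of Theorems A and B

*Proof of Theorem A.* Antisymmetrizing (P) in $a,b$ and in $c,d$ gives
$$\alpha[a,b]\cdot[\alpha c,\alpha d]=[\alpha a,\alpha b]\cdot\alpha[c,d].$$
Interchanging the two pairs gives
$$[\alpha c,\alpha d]\cdot\alpha[a,b]=\alpha[c,d]\cdot[\alpha a,\alpha b].$$
Subtracting yields (S).

Let $S(a,b,c,d)$ be the left side of (S) minus the right side. In any Hom-Lie algebra, its values lie in the ideal $\ker j$.

In Jackson's $\mathfrak{sl}_2$,
$$S(e,f,h,e)=2q^3(1-q^2)\,e .$$
So $e\in\ker j$. Bracketing with $f$ shows that $h$, and then $f$, lie in $\ker j$.

In the $q$-Witt algebra,
$$S(d_0,d_n,d_1,d_{-1})=(1+q^n)\frac{(q-1)^2}{q}\,[[d_0,d_n],[d_1,d_{-1}]].$$
For $n\ne0$ this is a nonzero multiple of $d_n$. Also $d_0$ is a multiple of $[d_1,d_{-1}]$. In both examples $j=0$, and hence $U_{\rm Hom}(L)=0$.

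Finally, let $F$ be a nonzero free Hom-Lie algebra, and let $K=k(q)$ with $q$ transcendental. In the $q$-Witt algebra over $K$, the subalgebra generated by $d_1+d_{-1}$ contains $d_1$ and $d_{-1}$, because their $\alpha$-eigenvalues differ. It therefore contains $d_0$ and violates (S). It is a quotient of $F\otimes K$. Since (S) is multilinear, $F$ violates (S). $\square$

*Proof of Theorem B.* **(1)⇒(2).** If $\alpha n=0$, Lemma 2 and surjectivity give $[L,[L,[L,n]]]=0$. The center is zero, so $n=0$. Identity (S) holds by Theorem A.

**(2)⇒(3).** Define surjections $P,Q:\Lambda^2L\to L$ by
$$P(a\wedge b)=\alpha[a,b],\qquad Q(a\wedge b)=[\alpha a,\alpha b].$$
Identity (S) says $[P\xi,Q\eta]=[Q\xi,P\eta]$. As the center is zero, $\ker P=\ker Q$. Hence $Q=\theta P$ for a linear bijection $\theta$, and $[\theta x,y]=[x,\theta y]$ for all $x,y$.

Put $\{x,y\}=\alpha^{-1}[x,y]$. Then
$$[\alpha a,[b,c]]=[\alpha a,\alpha\{b,c\}]=\theta\alpha^2\{a,\{b,c\}\}.$$
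So $\mathfrak g=(L,\{\,,\})$ is a Lie algebra. It is perfect and centerless.

With $\gamma=\alpha^{-1}\theta\alpha$, the equation $Q=\theta P$ becomes $\{\alpha a,\alpha b\}=\gamma\alpha\{a,b\}$. Therefore
$$\gamma\alpha\{\gamma a,b\}=\{\theta\alpha a,\alpha b\}=\{\alpha a,\theta\alpha b\}=\gamma\alpha\{a,\gamma b\}.$$
Taking $b=a$ gives $\{\gamma a,a\}=0$.

Brešar and Zhao [BZ, Corollary 3.3] prove that a linear map with this property lies in the centroid, provided $\operatorname{char}k\neq2$ and the derived algebra has zero centralizer. This applies to $\mathfrak g$. Now $\varphi=\gamma^{-1}\alpha$ satisfies
$$\{\varphi a,\varphi b\}=\gamma^{-2}\gamma\alpha\{a,b\}=\varphi\{a,b\},$$
which proves (3).

**(3)⇒(1).** The Lie algebra $\mathfrak g=(L,\{\,,\})$ is perfect and centerless. Its centroid $R$ is commutative, because $rr'\{a,b\}=\{ra,r'b\}=r'r\{a,b\}$.

Let $B=\operatorname{End}_R(\mathfrak g)$. It contains $\operatorname{ad}\mathfrak g$, and $\gamma$ is central in it. Conjugation by $\varphi$ preserves $R$, and hence $B$. Define
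$$\beta(b)=\gamma\,\varphi b\varphi^{-1},\qquad a*b=\beta(ab).$$
Both $\beta(a)*(b*c)$ and $(a*b)*\beta(c)$ equal $\beta(\gamma^2\varphi\,abc\,\varphi^{-1})$. So $(B,*,\beta)$ is Hom-associative.

Since $\operatorname{ad}(\alpha x)=\beta(\operatorname{ad}x)$, the injective map $\operatorname{ad}:\mathfrak g\to B$ is a Hom-Lie morphism $L\to(B,*,\beta)^-$. Finally, $\dim B\le(\dim L)^2$ when $L$ is finite-dimensional. $\square$

## 4. Proof of Theorem C

Untwisting reduces part (a) to an equivariant form of the Ado–Iwasawa theorem. We derive that form from classical results.

**Lemma 3.** *For a finite-dimensional Lie algebra $\mathfrak g$ over any field, $U=U(\mathfrak g)$ has an $\operatorname{Aut}(\mathfrak g)$-stable ideal $J$ of finite codimension with $J\cap\mathfrak g=0$.*

*Proof.* **Positive characteristic.** The algebra $U$ is a finite module over a finitely generated central subalgebra [J, Ch. VI, §3]. Hence its center $Z$ is a finitely generated algebra, and $U$ is a finite $Z$-module.

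Let $\mathfrak m\subset Z$ be the kernel of the augmentation. Each ideal $\mathfrak m^NU$ is stable and has finite codimension. By Krull's intersection theorem, each element of $\bigcap_N\mathfrak m^NU$ is killed by an element of $1+\mathfrak m$. As $U$ is a domain, this intersection is zero. Take $J=\mathfrak m^NU$ with $N$ large.

**Characteristic zero.** Let $\mathfrak r$ be the radical of $\mathfrak g$ and $\mathfrak n$ its largest nilpotent ideal. We use two facts from [B, §§5.5, 7.3]:

- every derivation of $\mathfrak g$ maps $\mathfrak r$ into $\mathfrak n$;
- there is a faithful finite-dimensional module $V$ on which every element of $\mathfrak n$ acts nilpotently.

Let $I\subset U$ be the intersection of the annihilators of the composition factors of $V$. It has finite codimension, and $I^{\dim V}V=0$. By Engel's theorem, $\mathfrak n\subset I$.

Let $D$ be a derivation of $\mathfrak g$. By Whitehead's lemma, some $D-\operatorname{ad}x$ vanishes on a Levi subalgebra. This derivation maps $\mathfrak g$ into $\mathfrak n$, so its extension maps $U$ into $I$. It follows that $D(I)\subset I$.

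The algebraic group $G=\operatorname{Aut}(\mathfrak g)$ has Lie algebra $\operatorname{Der}(\mathfrak g)$ and acts rationally on each finite-dimensional term of the standard filtration of $U$. In characteristic zero, a subspace stable under the Lie algebra is stable under the identity component $G^\circ$. Thus $G^\circ$ preserves $I$, and $I$ has only finitely many images under $G(k)$.

Their intersection $I_0$ is stable and has finite codimension. Since $U$ is noetherian, $J=I_0^{\dim V}$ also has finite codimension. It kills $V$, so $J\cap\mathfrak g=0$. $\square$

*Proof of Theorem C(a).* Write $L=\mathfrak g^\varphi$ with $\varphi\in\operatorname{Aut}(\mathfrak g)$. Then $(U/J)^\varphi$ is a finite-dimensional regular envelope. $\square$

*Proof of Theorem C(b).* If $p(0)\ne0$, then $p(\alpha)=0$ forces $\alpha$ to be invertible. Conditions 1 and 2 follow from the embedding (1) and part (a).

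If $p=t$, then $\alpha=0$. Choose an ordered basis of $L$, and set $e_ie_l=[e_i,e_l]$ for $i<l$ and $e_ie_l=0$ otherwise. This is a multiplicative envelope on the same vector space.

In every other case, either $p(0)=0$ and $p$ has a nonzero root, or $t^2$ divides $p$. We give a finite-dimensional non-special multiplicative algebra for each case.

**Case 1: $p(0)=p(\mu)=0$ with $\mu\neq0$.** Put $K=k(\mu)$ and $L=Kx\oplus Kn$. Define $K$-linear operations by
$$[x,n]=n,\qquad\alpha x=\mu x,\qquad\alpha n=0 .$$
The Hom-Jacobi expression is alternating and trilinear, so it vanishes on $K^2$. The algebra is multiplicative because $\alpha[L,L]=0=[\alpha L,\alpha L]$. Viewed over $k$, it satisfies $p(\alpha)=0$. But
$$[\alpha^2x,[\alpha x,[x,n]]]=\mu^3n\ne0,$$
so it is not special, by Lemma 2. For $\mu=1$ this is a two-dimensional counterexample over any field.

**Case 2: $t^2\mid p$.** Take the basis $a,b,c,a',b',c',d,e,w$. Let $\alpha$ send $a,b,c$ to $a',b',c'$ and kill the other six vectors, so that $\alpha^2=0$. Up to antisymmetry, the nonzero brackets of basis vectors are
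$$[a,b]=c,\quad[a',b']=c',\quad[a',c]=d,\quad[a',a]=e,\quad[a',d]=[c',e]=w .$$
Both sides of the multiplicativity condition vanish on every basis pair except $\{a,b\}$, where they agree. The only triple of distinct basis vectors with a nonzero Hom-Jacobi term is $\{a,a',c\}$. It gives
$$[a',[a',c]]+[c',[a,a']]=w-w=0 .$$

Suppose $A$ is an envelope, and let $N=\ker\alpha\subset A$. Hom-associativity gives $\alpha(A)(AN)=0$ and $(NA)\alpha(A)=0$. Since $a',b'\in N$,
$$a'c=(aa)b'-(ab)a'\in NA\cap AN,\qquad ca'=a'(ba)-b'(aa)\in NA\cap AN .$$
Thus $d\in NA\cap AN$, and $w=a'd-da'=0$. This is a contradiction. $\square$

## 5. Proof of Theorem D

Let $F$ be the free multiplicative Hom-Lie algebra on a set $X$. Let $\mathfrak f$ be the free Lie algebra on the symbols $x_i$ ($x\in X$, $i\in\mathbb Z$), with the automorphism $\sigma(x_i)=x_{i+1}$. We prove that the morphism
$$\pi:F\to\mathfrak f^\sigma,\qquad x\mapsto x_0,$$
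is injective. The method is to run Hall's rewriting process in an order that never requires $\alpha^{-1}$.

A *tree* is an element of the free magma on the $x_i$ with $i\ge0$. Define its *slack* by
$$s(x_i)=i,\qquad s((t,u))=\min(s(t),s(u))-1 .$$
For $0\le n\le s(t)$, define $\langle t\rangle_n\in F$ by
$$\langle x_i\rangle_n=\alpha^{i-n}x,\qquad\langle(t,u)\rangle_n=[\langle t\rangle_{n+1},\langle u\rangle_{n+1}].$$
Let $\bar t\in\mathfrak f$ be the Lie monomial given by $t$. Induction shows, whenever the terms are defined, that
$$\alpha\langle t\rangle_{n+1}=\langle t\rangle_n,\qquad\pi\langle t\rangle_n=\sigma^{-n}\bar t.\tag{3}$$

By multiplicativity, $F$ is spanned by bracket monomials in the elements $\alpha^rx$. Replacing each leaf $\alpha^rx$ at depth $d$ by $x_{r+d}$ writes such a monomial as $\langle t\rangle_0$.

Choose a total order on trees such that $s(t)<s(u)$ implies $t<u$. In particular, $(t,u)<u$. Define *Hall trees* recursively. Letters are Hall. A tree $(h,g)$ is Hall if $h,g$ are Hall, $h<g$, and either $h$ is a letter or $h=(a,b)$ with $b\ge g$.

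For any total order with $(t,u)<u$, the Hall trees give a basis of the free Lie algebra on the letters. This is the generalized Hall basis theorem [R, §4.1 and Theorem 4.9].

**Proposition 4.** *The elements $\langle h\rangle_0$, with $h$ a Hall tree and $s(h)\ge0$, form a basis of $F$. Their images under $\pi$ are linearly independent.*

*Proof.* Independence follows from (3) and the Hall basis theorem. For spanning, we adapt the classical rewriting argument.

*Claim.* Let $h<g$ be Hall trees of slack at least $n+1$. Then $\langle(h,g)\rangle_n$ is a linear combination of elements $\langle t\rangle_n$, where $t$ is Hall, $s(t)\ge n$, $t<g$, and $t$ has the same multiset of leaves as $(h,g)$.

We induct on the number of leaves, for all $n\geq 0$ simultaneously. For a fixed multiset of leaves we use a second induction on $g$, which ranges over a finite ordered set.

If $(h,g)$ is Hall, the claim is immediate. Otherwise $h=(a,b)$ with $a<b<g$. Then $s(a),s(b)\ge n+2$. Our choice of order gives $s(g)\ge s(b)\ge n+2$ as well. So we may apply the Hom-Jacobi identity to $\langle a\rangle_{n+2}$, $\langle b\rangle_{n+2}$ and $\langle g\rangle_{n+2}$. By (3), it gives
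$$\langle(h,g)\rangle_n=[\langle(a,g)\rangle_{n+1},\langle b\rangle_{n+1}]+[\langle a\rangle_{n+1},\langle(b,g)\rangle_{n+1}].$$

Apply the first induction to $(a,g)$ and $(b,g)$. The right side becomes a combination of brackets $[\langle u\rangle_{n+1},\langle v\rangle_{n+1}]$, where $u,v$ are Hall and both are smaller than $g$. Such a bracket is zero if $u=v$. Otherwise antisymmetry and the second induction apply. This proves the claim.

By the claim and induction on the number of leaves, every $\langle t\rangle_n$ is a combination of elements $\langle h\rangle_n$ with $h$ Hall. The case $n=0$ proves spanning. $\square$

Thus $\pi$ is injective. Since $\mathfrak f^\sigma$ is regular, and special by (1), Theorem D follows.

*Remark.* The associative analogue is false. The monomials $(a\cdot\alpha b)(\alpha c\cdot d)$ and $(a(bc))\cdot\alpha d$ both untwist to $a_2b_3c_3d_2$. They differ in the free multiplicative Hom-associative algebra, because no Hom-associativity move applies to the first.

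## 6. Proof of Theorem E

### Untwisting inside an arbitrary envelope

Let $L$ be multiplicative, and let $A$ be any envelope of $L$. Let $\mathfrak g\subset L$ be a subalgebra on which $\alpha$ is the identity, so that $\mathfrak g$ is a Lie algebra. Put
$$\mathfrak h=[\mathfrak g,\mathfrak g],\qquad H=\alpha[L,L].$$
Then $H$ contains $\mathfrak h$ and is stable under $\alpha$ and $\operatorname{ad}\mathfrak g$. Write $U^+$ for the augmentation ideal of a classical enveloping algebra.

There is a linear map $U^+(\mathfrak g)\to A$, $u\mapsto\hat u$, with
$$\hat x=x,\qquad\widehat{xu}=x\hat u,\qquad\widehat{ux}=\hat ux\qquad(x\in\mathfrak g).\tag{4}$$
To construct it, send a tensor $x_1\otimes\cdots\otimes x_r$ to $\lambda_{x_1}\cdots\lambda_{x_{r-1}}x_r$. By (2), $\lambda_x$ and $\rho_y$ commute for $x,y\in\mathfrak g$, so (4) holds on tensors. The kernel is therefore a two-sided ideal. It contains every $x\otimes y-y\otimes x-[x,y]$, so the map descends.

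Let $E$ be the space of bilinear maps $U(\mathfrak h)\times U(\mathfrak h)\to A$. It is an ordinary $\mathfrak h$-module under
$$(x\cdot f)(u,v)=f(ux,v)-f(u,xv).$$

**Lemma 5.** *There is a linear map $\Phi:H\to E$ with the following properties.*

1. *If $x\in\mathfrak h$, $m,m'\in H$ and $[x,m]=\alpha m'$, then $x\cdot\Phi(m)=\Phi(m')$.*
2. *$\Phi(m)(1,1)=\alpha^3m$.*
3. *If $u\in U^+(\mathfrak h)$ and $\hat u=0$, then $\Phi(m)(u,v)=\Phi(m)(v,u)=0$ for all $v$.*

*Proof.* Let $\Delta$ be the span of the elements $\alpha(cd)-\alpha c\cdot\alpha d$, for $c,d\in A$. Antisymmetrize (P) in $a,b\in L$ and use multiplicativity of $L$. This gives $H\Delta=0$. Using the other pair of variables gives $\Delta H=0$.

For $u\in U^+(\mathfrak h)$ we have $\alpha\hat u-\hat u\in\Delta$. This follows by induction on word length: for $x\in\mathfrak h$,
$$\alpha(x\hat u)-x\hat u=\big(\alpha(x\hat u)-\alpha x\cdot\alpha\hat u\big)+x(\alpha\hat u-\hat u),$$
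and the last term lies in $H\Delta=0$. Consequently
$$m\cdot\alpha\hat u=m\hat u,\qquad\alpha\hat u\cdot m=\hat um\qquad(m\in H).\tag{5}$$
For $x\in\mathfrak h$ and $m\in H$, it follows that
$$\hat u\,[x,m]=\alpha\hat u\cdot(xm-mx)=(\hat ux)\cdot\alpha m-(\hat um)x.\tag{6}$$

Define a trilinear map $T:U(\mathfrak h)\times H\times U(\mathfrak h)\to A$ by setting, for $u,v\in U^+(\mathfrak h)$,
$$\begin{aligned}
T(u,m,v)&=(\hat um)\cdot\alpha\hat v,& T(u,m,1)&=\hat u\cdot\alpha m,\\
T(1,m,v)&=\alpha m\cdot\alpha\hat v,& T(1,m,1)&=\alpha^2m .
\end{aligned}$$
We claim that
$$T(u,[x,m],v)=T(ux,\alpha m,v)-T(u,\alpha m,xv).\tag{7}$$
There are four cases.

- Let $u,v\in U^+(\mathfrak h)$. Multiply (6) on the right by $\alpha\hat v$. The first term becomes $T(ux,\alpha m,v)$. For the second, Hom-associativity, (5) and (P) give
$$((\hat um)x)\cdot\alpha\hat v=\alpha(\hat um)(x\hat v)=\alpha(\hat um)(\alpha x\cdot\alpha\hat v)=(\alpha\hat u\cdot\alpha m)\,\alpha(x\hat v)=T(u,\alpha m,xv).$$
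- Let $u\in U^+(\mathfrak h)$ and $v=1$. Then (7) is (6) with $\alpha m$ in place of $m$.
- Let $u=1$ and $v\in U^+(\mathfrak h)$. Then
$$[x,\alpha m]\cdot\alpha\hat v=(x\cdot\alpha m)\cdot\alpha\hat v-\alpha^2m\cdot(x\hat v),$$
and (5) identifies the last product with $T(1,\alpha m,xv)$.
- Let $u=v=1$. Then (7) says $\alpha^2[x,m]=[x,\alpha^2m]$.

Put $\Phi(m)(u,v)=T(u,\alpha m,v)$. Property 1 follows from (7), and properties 2 and 3 follow from the definition. $\square$

### The examples

Both examples are truncated Rees constructions. For a module $W$ over a Lie algebra $\mathfrak g$, consider the Lie algebra $\mathfrak g\ltimes W[t]/(t^r)$, with the module as an abelian ideal. Twist it by the endomorphism that fixes $\mathfrak g$ and multiplies the module by $t$. Call the result $R_r(\mathfrak g,W)$. It has the original bracket on $\mathfrak g$, and
$$\alpha|_{\mathfrak g}=\mathrm{id},\quad\alpha(wt^i)=wt^{i+1},\quad[x,wt^i]=(xw)t^{i+1},\quad[wt^i,w't^l]=0.\tag{8}$$
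By (1), every subalgebra of $R_r(\mathfrak g,W)$ has a multiplicative envelope.

*Proof of Theorem E(a).* Let $\mathfrak g$ have basis $d,x,y$, with $[d,x]=x$, $[d,y]=y$ and $[x,y]=0$. Then $\mathfrak h=kx\oplus ky$. On the space $W$ with basis $e_{a,b}$, $(a,b)\in\mathbb Z^2$, define operators
$$d\,e_{a,b}=(a+b)e_{a,b},\qquad x\,e_{a,b}=e_{a+1,b},\qquad
y\,e_{a,b}=\begin{cases}0&\text{if }b=0\text{ and }a>0,\\ e_{a,b+1}&\text{otherwise.}\end{cases}$$
They satisfy the relations of $\mathfrak g$ on every basis vector except $e_{0,0}$.

For $M\ge7$ and $i\ge0$, let $W_{M,i}$ be the span of those $e_{a,b}$ with
$$\big|\max(|a|,|b|)-M\big|\le i .$$
Our operators send $W_{M,i}$ into $W_{M,i+1}$. They satisfy the relations of $\mathfrak g$ on $W_{M,i}$ whenever $i<M$. Hence the formulas (8), with $t^7=0$, make
$$L_M=\mathfrak g\oplus\bigoplus_{i=0}^6W_{M,i}\,t^i$$
a finite-dimensional multiplicative Hom-Lie algebra.

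**No $L_M$ is special.** Suppose $L_M$ has an envelope, and take $\Phi$ from Lemma 5. For $(a,b)$ on the boundary of the square $[-M,M]^2$, put
$$m_{a,b}=e_{a,b}t^3=\alpha[x,e_{a-1,b}t]\in H.$$
Let $f=\Phi(m_{-M,-M})$. Applying Lemma 5(1) up the left side of the square and then along the top gives
$$x^{2M}y^{2M}f=\Phi(m_{M,M}).$$
Applying it along the bottom and then up the right side gives $y^{2M}x^{2M}f=0$, because $[y,m_{M,0}]=0$.

The operators $x,y$ commute on $E$, so $\Phi(m_{M,M})=0$. Lemma 5(2) now gives $e_{M,M}t^6=0$, a contradiction.

**An ultraproduct of the $L_M$ is special.** Fix a nonprincipal ultrafilter on the integers $M\ge7$. Let $\mathfrak g^*$ be the ultrapower of $\mathfrak g$. Let $W_i^*$ be the ultraproduct of the $W_{M,i}$, viewed inside the ultrapower of $W$.

For fixed $i$, almost all $M$ exceed $i$. So $W_\infty=\bigcup_{i\ge0}W_i^*$ is a $\mathfrak g^*$-module. The ultraproduct of the $L_M$ is
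$$\mathfrak g^*\oplus\bigoplus_{i=0}^6W_i^*t^i\ \subset\ R_7(\mathfrak g^*,W_\infty),$$
which is special and multiplicative. By Łoś's theorem, each sentence true in this algebra is true in some $L_M$. $\square$

*Proof of Theorem E(b).* Let $\mathfrak g$ be the Heisenberg algebra with basis $x,y,z$, where $[x,y]=z$ is central. It acts on $W=k[s]$ by $x=d/ds$, $y=s$ and $z=1$. Let $W_i$ consist of the polynomials of degree at most $i$. Then
$$L=\mathfrak g\oplus\bigoplus_{i=0}^5W_it^i\ \subset\ R_6(\mathfrak g,W)$$
is a subalgebra of dimension $3+21=24$, and it has a multiplicative envelope. It is nilpotent, because $\mathfrak g$ is nilpotent and bracketing with $\mathfrak g$ raises the power of $t$.

Suppose $L$ has a finite-dimensional envelope $A$. By (4),
$$I=\{u\in U^+(\mathfrak g):\hat u=0\}$$
is an ideal of finite codimension in $U(\mathfrak g)$. For every $r\ge1$, the element $z^r=[x,yz^{r-1}]$ has trace zero on $U(\mathfrak g)/I$. In characteristic zero this forces $z$ to act nilpotently. So $z^N\in I$ for some $N$.

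Take $m=1\cdot t^2=\alpha[z,1\cdot t^0]\in H$. Since $[z,m]=\alpha m$, Lemma 5(1) gives $z\cdot\Phi(m)=\Phi(m)$. Therefore
$$1\cdot t^5=\Phi(m)(1,1)=(z^{2N}\cdot\Phi(m))(1,1)=\sum_{i=0}^{2N}(-1)^i\binom{2N}{i}\Phi(m)(z^{2N-i},z^i).$$
In each summand, one of the two exponents is at least $N$. Every summand vanishes by Lemma 5(3). This contradicts $1\cdot t^5\ne0$ in $L$. $\square$
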